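\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

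\title{On rigid supporting divisors and birational isotriviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzi and Zucconi gave a sufficient condition for irregular fibers of general type in a semistable fibration to be birational. We give a necessary and sufficient condition for every fibration with non-uniruled fibers: the Kodaira-Spencer class is supported on a divisor of numerical dimension zero. For surfaces and for fibers of maximal Albanese dimension, Iitaka dimension zero is enough.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon X\to B$ be a fibration of a smooth complex projective variety over a curve. Its general fibers are isomorphic exactly when the Kodaira-Spencer class $\xi_b\in H^1(X_b,T_{X_b})$ vanishes for general $b$. The purpose of this paper is to give a criterion of the same kind for the general fibers to be birational.

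Recall that $\xi_b$ is \emph{supported} on an effective divisor $D\subset X_b$ if its image in $H^1(X_b,T_{X_b}(D))$ is zero. Rizzi and Zucconi \cite{RZ} proposed to detect birationality by asking that $\xi_b$ be supported on a divisor which does not move. Their Main Theorem, which builds on the Volumetric Theorem of \cite{PZ}, proves birationality under the following assumptions. The fibration is semistable with fibers of general type, and it carries a \emph{volume detecting subspace}, that is, $k+1$ suitable monodromy invariant $1$-forms with vanishing wedge product. The class $\xi_b$ is supported on the restriction $D_b$ of a divisor $\sD$ of common zeroes of their $k$-fold products, and $h^0(X_b,\sO_{X_b}(D_b))=1$. Finally, $\sD$ is invariant under the foliation given by a morphism $h\colon X\to Y$ constructed from the forms. This condition is not necessary; for instance it never holds when the fibers have no holomorphic $1$-forms.

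The equality $h^0(X_b,\sO_{X_b}(D_b))=1$ alone does not give birationality, see \cite[Section 6]{RZ}. We show that the forms, the morphism $h$ and the invariance can all be dropped once ``does not move'' is understood asymptotically. An effective divisor $D$ on a smooth projective variety
\begin{itemize}
\item has \emph{numerical dimension zero} if $h^0(A+mD)$ is bounded in $m\geq 0$ for every ample divisor $A$;
\item has \emph{rigid class} if the only closed positive current in $c_1(D)$ is the current of integration on $D$;
\item has \emph{Iitaka dimension zero} if $h^0(mD)=1$ for every $m\geq0$.
\end{itemize}
Each property implies the next one. For a non-uniruled smooth projective variety $Z$ we denote by $N_Z$ the integral part of the negative part $N_\sigma(K_Z)$ in the divisorial Zariski decomposition of $K_Z$. It is zero when $K_Z$ is nef. We prove:

\begin{mthm*}
Let $f\colon X\to B$ be a fibration over a curve, not necessarily semistable, whose general fiber is not uniruled. The following are equivalent.
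\begin{itemize}
\item[(a)] The general fibers of $f$ are birational.
\item[(b)] For very general $b$, the class $\xi_b$ is supported on $N_{X_b}$.
\item[(c)] For very general $b$, the class $\xi_b$ is supported on some divisor of numerical dimension zero.
\item[(d)] After a finite base change and a birational modification, there are a surjective morphism $h\colon X\to Y$, a divisor $\sD$ with $h(\sD)\neq Y$ and, over some disk of $B$, a meromorphic lifting of $\partial/\partial t$ which is tangent to the fibers of $h$ and holomorphic outside $\sD$.
\end{itemize}
If the fibers are of general type, these conditions are equivalent to:
\begin{itemize}
\item[(e)] For very general $b$, the class $\xi_b$ is supported on some divisor with rigid class.
\end{itemize}
If the fibers are surfaces or have maximal Albanese dimension, they are equivalent to:
\begin{itemize}
\item[(f)] For very general $b$, the class $\xi_b$ is supported on some divisor of Iitaka dimension zero.
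\end{itemize}
Moreover {\rm(c)} implies {\rm(a)} without any assumption on the fibers.
\end{mthm*}

The hypotheses of the Main Theorem of \cite{RZ} imply (d). Hence that theorem is a special case of ours, and it remains true with ``not uniruled'' in place of ``of general type''; see Corollary \ref{corRZ}. Over a base of any dimension, condition (b) becomes a formula: the birational variation of $f$ is the rank of
$$
T_{B,b}\to H^1(X_b,T_{X_b}(N_{X_b})),
$$
see Theorem \ref{variation}. For fibers with a good minimal model, Kawamata \cite[Section 7]{K2} describes the variation through the deformations of that model. Our formula does not require such a model to exist.

For uniruled fibers, (a) implies none of (c), (e), (f), and neither (e) nor (f) implies (a). Also, in (f) no fixed number of multiples of the divisor suffices. These facts are shown in Section \ref{secex}. The strongest statement one can hope for is therefore that (f) implies (a) for all non-uniruled fibers. We prove it only in the two cases above, and we leave it open for the other fibers of dimension at least three. We also do not decide whether (d) implies (a) for uniruled fibers.

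As in \cite{RZ}, the starting point is a vector field with poles on the supporting divisor, whose flow need not exist for a uniform time. Under (c) we use the formal flow instead, and we show that it is birational by counting sections, in the manner of Siegel and Andreotti \cite{An}. The result is a birational version of Buium's theorem \cite{Bu} that a projective variety to which a derivation lifts is defined over the constants. For surfaces we integrate along the leaves near the poles, an idea taken from McQuillan's study of foliations of Kodaira dimension zero, see \cite[Section 6]{Br}. For maximal Albanese dimension we combine a Gauss map argument in the spirit of Pillay and Ziegler \cite{PiZ} with the subadditivity theorem of \cite{K2}.

Section \ref{secnot} fixes the notation and Section \ref{secsupp} translates supported deformations into vector fields. Section \ref{secnec} proves the necessity of our conditions and Section \ref{secsuff} their sufficiency. The examples and the formula for the variation are in Section \ref{secex}.

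\section{Notation and Setting}\label{secnot}
A \emph{fibration} $f\colon X\to B$ is a surjective morphism with connected fibers between smooth complex projective varieties. The dimension of the general fiber is $n$, and $B$ is a curve unless otherwise stated. After a base change we always resolve the total space and keep the same notation.

\subsection{The geometric generic fiber}
Let $\mK$ be an algebraic closure of $\mC(B)$ and let $Z:=X_\mK$. As an abstract field $\mK$ is isomorphic to $\mC$, so results on complex projective varieties apply to $Z$. We say that $Z$ \emph{descends birationally} to an algebraically closed field $\mC\subseteq\mK_0\subseteq\mK$ if it is birational to $V_\mK$ for some variety $V$ over $\mK_0$. For $B$ of any dimension, the \emph{variation} $\Var(f)$ is the least transcendence degree over $\mC$ of such a field.

\begin{lem}[cf. {\cite[Theorem 1.1]{BBG}}]\label{countable}
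The following are equivalent: the general fibers of $f$ are birational; uncountably many fibers are birational to one another; $Z$ descends birationally to $\mC$.
\end{lem}
\begin{proof}
The third condition implies the first, and the first implies the second. Assume that uncountably many smooth fibers are birational to a projective variety $V$. The graphs of the birational maps $V\dashrightarrow X_b$ form a countable union of locally closed subvarieties of the relative Hilbert scheme of $V\times X\to B$. One of these dominates $B$, so it has a $\mK$-point over the generic point of $B$.
\end{proof}

We fix a nonzero rational vector field $\delta$ on $B$. It extends to a derivation of $\mK$ whose field of constants $\mK^\delta$ is $\mC$. We write $\xi\in H^1(Z,T_Z)$ and $\xi_b\in H^1(X_b,T_{X_b})$ for its Kodaira-Spencer classes.

\begin{rmk}\label{generic}
Let $k_0\subset\mC$ be a countable algebraically closed field over which $f$ and $\delta$ are defined. Call $b\in B$ \emph{generic} if it lies over the generic point of the model of $B$ over $k_0$. A very general point is generic. For such a point, $X_b$ and $Z$ are obtained from the same variety over $k_0(B)$, by extending scalars to two algebraically closed fields of the same transcendence degree. Hence an isomorphism $\mC\cong\mK$ identifies $(X_b,\xi_b)$ with $(Z,\xi)$. In particular each of the conditions (b), (c), (f) is equivalent to the same condition on $(Z,\xi)$. If $\dim B>1$, the whole Kodaira-Spencer maps are identified in the same way.
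\end{rmk}

\subsection{The divisorial Zariski decomposition}
Let $L$ be a pseudoeffective $\mR$-divisor on $Z$, let $A$ be ample and let $\Gamma$ be a prime divisor. Following Nakayama, set
$$
\sigma_\Gamma(L)=\lim_{\epsilon\to0^+}\inf\{\mult_\Gamma M\mid M\geq0,\ M\equiv L+\epsilon A\}
$$
and $N_\sigma(L)=\sum_\Gamma\sigma_\Gamma(L)\Gamma$, which is a finite sum. We use the following facts from \cite[Chapter III, Sections 1 and 5]{N}.
\begin{itemize}
\item[(N1)] The function $\sigma_\Gamma$ is homogeneous, subadditive and lower semicontinuous on the pseudoeffective cone. If $L$ is effective then $\sigma_\Gamma(L)\leq\mult_\Gamma L$.
\item[(N2)] If $0\leq D\leq N_\sigma(L)$ then $N_\sigma(D)=D$.
\item[(N3)] If $\pi\colon W\to Z$ is a birational morphism of smooth projective varieties and $J\geq0$ is exceptional, then $N_\sigma(\pi^*L+J)=N_\sigma(\pi^*L)+J$ and $\pi_*N_\sigma(\pi^*L)=N_\sigma(L)$.
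\end{itemize}
An effective divisor $D$ has numerical dimension zero if and only if $N_\sigma(D)=D$, see \cite[V.1.12]{N}. On a surface this means that its components have a negative definite intersection matrix. Over $\mC$ such a divisor has rigid class, see \cite[Proposition 3.13]{Bo}. If $Z$ is not uniruled then $K_Z$ is pseudoeffective \cite{BDPP}, and $N_Z:=\lfloor N_\sigma(K_Z)\rfloor$ has numerical dimension zero by (N2).

\begin{lem}\label{growth}
Let $D\subset Z$ be an effective divisor of numerical dimension zero, let $U=Z\setminus D$ and let $A$ be ample. Then $\dim H^0(U,\sO_U(mA))=O(m^n)$.
\end{lem}
\begin{proof}
For $m\geq1$ and a nonzero $g\in H^0(U,\sO_U(mA))$ write $\operatorname{div}(g)+mA=M-E$, where $M$ and $E$ are effective without common components. Then $E$ is supported on $D$. It is enough to find a constant $c$ such that always $E\leq cmD$, because then our space is contained in $H^0(Z,m(A+cD))$.

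If there is no such constant, there is a sequence $(m_j,M_j,E_j)$ with $e_j/m_j\to\infty$, where $e_j$ is the largest coefficient of $E_j$. We may assume that $E_j/e_j$ converges to an $\mR$-divisor $E\neq0$; note that $E\leq D$. The classes of $M_j/e_j$ converge to the class of $E$. A component $\Gamma$ of $E$ is not a component of $M_j$ for large $j$, so $\sigma_\Gamma(E)=0$ by (N1). This gives the contradiction
\[
\mult_\Gamma D=\sigma_\Gamma(D)\leq\sigma_\Gamma(E)+\sigma_\Gamma(D-E)\leq\mult_\Gamma(D-E).\qedhere
\]
\end{proof}

\section{Supported deformations}\label{secsupp}
We need two variants of \cite[Proposition 3.5]{RZ}. In neither of them is a divisor on $X$ given in advance.

\subsection{Derivations with poles}
In this subsection, in Theorem \ref{necessary} and in Theorem \ref{descent}, the field $\mK$ may be the algebraic closure of any finitely generated extension of $\mC$, and $\delta$ may be any $\mC$-derivation of $\mK$. The variety $Z$ is smooth and projective over $\mK$, and $\xi$ is the Kodaira-Spencer class of $\delta$. The field $\mK^\delta$ is algebraically closed.

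\begin{defn}
A \emph{lifting} of $\delta$ is a derivation $v$ of $\mK(Z)$ which extends $\delta$. It has \emph{poles on} an effective divisor $D$ if $v(\sO_Z)\subseteq\sO_Z(D)$. The smallest such $D$ is its \emph{polar divisor}.
\end{defn}

\begin{prop}\label{lifting}
The class $\xi$ is supported on $D$ if and only if $\delta$ has a lifting with poles on $D$.
\end{prop}
\begin{proof}
By smoothness there are regular liftings $u_i$ on the members of an affine cover, and $\xi$ is the class of the cocycle $u_i-u_j$. It vanishes in $H^1(Z,T_Z(D))$ if and only if $u_i-u_j=w_i-w_j$ for local sections $w_i$ of $T_Z(D)$, that is, if and only if the liftings $u_i-w_i$ glue.
\end{proof}

\subsection{Vector fields over a disk}
\begin{prop}\label{disk}
Let $b\in B$ be generic and let $\xi_b$ be supported on $D\subset X_b$. Then there are a disk $\Delta$ centered at $b$, an effective divisor $\sD$ on $f^{-1}(\Delta)$ which restricts to $D$, and a section $v$ of $T_X(\sD)$ over $f^{-1}(\Delta)$ with $df(v)=\partial/\partial t$.
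\end{prop}
\begin{proof}
The class $\xi_b$ is that of the extension $0\to T_{X_b}\to T_X|_{X_b}\to\sO_{X_b}\to0$. So there is a section $v_b$ of $T_X|_{X_b}(D)$ with $df(v_b)=\delta(b)$. The pair $(D,v_b)$ is defined over a finitely generated extension of $k_0(B)$ inside $\mC$. Hence it is the member, at a point $s\in S(\mC)$, of an algebraic family of such pairs parametrized by a $k_0$-variety $S$ smooth over $B$. Restrict this family to a local holomorphic section of $S\to B$ through $s$, and choose $t$ with $\delta=\partial/\partial t$.
\end{proof}

\section{From birational fibers to supported deformations}\label{secnec}
The next theorem refines \cite[Theorem 4.1]{RZ}, which uses the same Jacobian divisor. What we add is a bound that depends only on the fiber.

\begin{thm}\label{necessary}
If $Z$ is not uniruled and descends birationally to $\mK^\delta$, then $\xi$ is supported on $N_Z$.
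\end{thm}
\begin{proof}
Let $V$ be a smooth projective variety over $\mK^\delta$ with $V_\mK$ birational to $Z$. Take a smooth projective $W$ with birational morphisms $\pi\colon W\to Z$ and $\rho\colon W\to V_\mK$, and write $K_W=\rho^*K_{V_\mK}+J$, where $J$ is the Jacobian divisor of $\rho$. Let $v$ be the lifting of $\delta$ which vanishes on the function field of $V$.

Near a point of $W$ choose a regular lifting $u$, and let $y_1,\dots,y_n$ be the pullbacks of \'etale coordinates on $V$. The $\mK$-linear derivation $v-u$ takes the regular values $-u(y_i)$ on the $y_i$. By Cramer's rule it is a section of $T_W(J)$. So $v$ has poles on $J$ as a lifting to $W$, and poles on $\pi_*J$ as a lifting to $Z$.

Applying (N3) to $\rho$ and to $\pi$ we get $J\leq N_\sigma(K_W)$ and $\pi_*N_\sigma(K_W)=N_\sigma(K_Z)$. Since $\pi_*J$ is integral, $\pi_*J\leq N_Z$. We conclude by Proposition \ref{lifting}.
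\end{proof}

\section{From supported deformations to birational fibers}\label{secsuff}

\subsection{Divisors of numerical dimension zero}
Here $Z$ may be uniruled.

\begin{thm}\label{descent}
If $\xi$ is supported on a divisor $D$ of numerical dimension zero, then $Z$ descends birationally to $\mK^\delta$.
\end{thm}
\begin{proof}
Let $U=Z\setminus D$ and $L=\mK(Z)$. By Proposition \ref{lifting} there is a lifting $v$ with $v(\sO_U)\subseteq\sO_U$. Let $t$ be a new variable and let $v$ act coefficientwise on $L((t))$. The formal flow
$$
\theta=\exp(tv)=\sum_{j\geq0}\frac{t^j}{j!}v^j
$$
is an automorphism of the field $L((t))$, with inverse $\exp(-tv)$, and it maps $\mK((t))$ onto itself. Comparing coefficients shows that $L$ and $\mK((t))$ are linearly disjoint over $\mK$. So their compositum $M\subseteq L((t))$ is the function field of $Z_{\mK((t))}$.

\emph{Step 1: $\theta(M)=M$.} Let $A$ be an effective very ample divisor. Put $R_m=H^0(U,\sO_U(mA))\subset L$ and $r_m=\dim R_m$. Let $S_m$ be the set of the series $\phi\in L[[t]]$ such that
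$$
a^m\,\theta(a)\,\phi\in\sO(U')[[t]]
$$
whenever $a$ is an equation of $A$ on an affine open subset $U'\subseteq U$. This is a $\mK[[t]]$-module, and it contains $\theta(g)R_m$ for every $g\in R_1$.

The constant term of $\phi\in S_m$ lies in $R_{m+1}$, and if it is zero then $\phi/t\in S_m$. Hence $S_m/tS_m$ embeds in $R_{m+1}$. By successive approximation, liftings of a basis of $S_m/tS_m$ generate $S_m$ over $\mK[[t]]$. So the $\mK((t))$-span of $S_m$ has dimension at most $r_{m+1}$.

Suppose that $\theta(g)\notin M$ for some $g\in R_1$. The $\mK((t))$-spans of $R_m=\theta(1)R_m$ and of $\theta(g)R_m$ both have dimension $r_m$, and they meet only in zero. Thus $r_{m+1}\geq2r_m$ for every $m$, which contradicts Lemma \ref{growth}. Since $R_1$ generates the field $L$ over $\mK$, we get $\theta(M)\subseteq M$. The same argument applies to $-v$, so $\theta(M)=M$.

\emph{Step 2: descent.} We have two embeddings $\mK\to\mK((t))$, the inclusion $\iota$ and the restriction of $\theta$. The function field of $Z\otimes_\iota\mK((t))$ is $M$. The fields $\theta(L)$ and $\mK((t))$ are linearly disjoint over $\theta(\mK)$, so the function field of $Z\otimes_\theta\mK((t))$ is their compositum $\theta(M)$. By Step 1 these two varieties are birational over $\mK((t))$.

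The map $\iota\otimes\theta\colon\mK\otimes_{\mK^\delta}\mK\to\mK((t))$ is injective. Indeed, if $\sum a_i\theta(c_i)=0$ with the $c_i$ linearly independent over $\mK^\delta$, then $\sum a_i\delta^j(c_i)=0$ for all $j$. The Wronskian of the $c_i$ is nonzero, so all the $a_i$ vanish.

Now write $Z$ as the pullback of a smooth projective family $\mathcal Z\to T=\operatorname{Spec}R$, where $R\subset\mK$ is a finitely generated $\mK^\delta$-algebra. The point $\iota\otimes\theta$ of $T_\mK$ lies over the generic point. Therefore the two families $Z\times T_\mK$ and $\mathcal Z_\mK$ over $T_\mK$ have birational geometric generic fibers, and hence birational fibers at all the $\mK$-points of a dense open subset. This subset contains a point $s\in T(\mK^\delta)$, and $\mathcal Z_s$ is defined over $\mK^\delta$.
\end{proof}

From now until Subsection \ref{subvar} the base is again a curve, so $\mK^\delta=\mC$.

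\subsection{Invariant divisors}
Under condition (d) the flow exists for a uniform time on a Zariski open subset of the fiber. In \cite{RZ} it is then extended by a theorem of Kobayashi and Ochiai. If the fibers are not of general type the flow need not be rational, and we use it only to construct a torsor.

\begin{thm}\label{invariant}
Assume that the general fiber of $f$ is not uniruled. Let $h\colon X\to Y$ be a surjective morphism and let $\sD$ be a divisor with $h(\sD)\neq Y$. Suppose that for some disk $\Delta\subset B$ there is a holomorphic vector field $v$ on $f^{-1}(\Delta)\setminus\sD$ with $df(v)=\partial/\partial t$ and $dh(v)=0$. Then the general fibers of $f$ are birational.
\end{thm}
\begin{proof}
We may assume that the fibers over $\Delta$ are smooth and not uniruled. Take a smooth dense open subset $Y^0\subseteq Y\setminus h(\sD)$ and put $X_t^0=X_t\cap h^{-1}(Y^0)$. The map $(h,f)$ is proper over $Y^0\times\Delta$, and $v$ lifts the field $\partial/\partial t$ of this product. So the flow of $v$ gives biholomorphisms $\phi_t\colon X_0^0\to X_t^0$ over $Y^0$ for all $t\in\Delta$. In particular $X_0$ dominates $Y$.

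Shrink $Y^0$ so that $X_0^0\to Y^0$ is smooth. The components of its geometric generic fiber are not uniruled, so $\mathbb G_a$ and $\mathbb G_m$ act trivially on them. By Chevalley's theorem the identity component of the automorphism group of the generic fiber is an abelian variety. After shrinking $Y^0$ again, it extends to an abelian scheme $\sA\to Y^0$ which is open and closed in $\Aut_{Y^0}(X_0^0)$. These choices do not depend on $t$.

Composition with $\phi_t$ identifies the analytic spaces associated to the schemes $\Aut_{Y^0}(X_0^0)$ and $\Isom_{Y^0}(X_0^0,X_t^0)$. The image $P_t$ of $\sA$ is a connected component of the second one, so it is algebraic. It is an $\sA$-torsor over $Y^0$, and evaluation gives an algebraic isomorphism
$$
(P_t\times_{Y^0}X_0^0)/\sA\cong X_t^0.
$$
Thus $X_t^0$ is determined by the class of $P_t$ in $H^1_{\text{\'et}}(Y^0,\sA)$.

This class is torsion. Indeed a multiple of it vanishes at the generic point, because Galois cohomology in positive degree is torsion, and a rational section of a torsor under an abelian scheme over a smooth variety is regular. The classes killed by an integer $m$ come from the finite group $H^1_{\text{\'et}}(Y^0,\sA[m])$. So the $X_t^0$ fall into countably many isomorphism classes, and Lemma \ref{countable} applies.
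\end{proof}

\begin{cor}\label{corRZ}
The Main Theorem of \cite{RZ} holds whenever the general fiber is not uniruled.
\end{cor}
\begin{proof}
The morphism $h$ and the field $v$ are given by \cite[Proposition 5.5 and Corollary 5.7]{RZ}, where the fibers are not required to be of general type. A divisor invariant under $T_{X/Y}$ does not dominate $Y$.
\end{proof}

\subsection{Divisors with rigid class}
\begin{thm}\label{rigid}
Assume that the general fiber of $f$ is of general type. If for one generic point $b$ the class $\xi_b$ is supported on a divisor $D$ with rigid class, then the general fibers are birational.
\end{thm}
\begin{proof}
Take $\Delta$, $\sD$ and $v$ as in Proposition \ref{disk}, so that $X_0=X_b$. Let $U=X_0\setminus D$ and let $\phi_t$ be the local flow of $v$. Fix smooth hermitian metrics on all the bundles involved, and let $\mathfrak d$ be the canonical section of $\sO(\sD)$.

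There is $c>0$ such that, for every $x\in U$, we have $|\mathfrak d|\geq|\mathfrak d(x)|/2$ on the ball in $X$ with center $x$ and radius $c|\mathfrak d(x)|$. On this ball $v$ is $O(|\mathfrak d(x)|^{-1})$ and its first derivatives are $O(|\mathfrak d(x)|^{-2})$. Hence, for some $c'>0$ independent of $x$, the flow is defined at $x$ for $|t|\leq c'|\mathfrak d(x)|^2$, and its differential there is uniformly bounded.

Let $s$ be a section of $\omega_{X/B}^{\otimes m}$ over $f^{-1}(\Delta)$. Expand
\begin{equation}\label{series}
\phi_t^*(s|_{X_t})=\sum_{j\geq0}s_jt^j,
\end{equation}
where the $s_j$ are holomorphic $m$-canonical forms on $U$. The Cauchy estimates give $|\mathfrak d^{2j}s_j|\leq C^{j+1}$ for a constant $C$. So $\mathfrak d^{2j}s_j$ extends to a section of $mK_{X_0}+2jD$. For $j\geq1$ and $s_j\neq0$ consider
$$
u_j=\frac1{2j}\log|\mathfrak d^{2j}s_j|=\log|\mathfrak d|+\frac1{2j}\log|s_j|.
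$$
These functions are uniformly bounded above, and $\alpha+\frac m{2j}\beta+dd^cu_j\geq0$, where $\alpha$ and $\beta$ are the Chern forms of $\sO(D)$ and $K_{X_0}$.

By compactness, every subsequence of $(u_j)$ has a subsequence which either tends uniformly to $-\infty$, or converges in $L^1$ to a quasi-plurisubharmonic function $u$ with $\alpha+dd^cu\geq0$. In the second case rigidity gives $u=\log|\mathfrak d|+\lambda$ with $\lambda$ constant. The uniform upper bound gives $\lambda\leq\lambda_0$, with $\lambda_0$ independent of the subsequence. By Hartogs' lemma
$$
\limsup_{j\to\infty}\ \sup_Q\frac1{2j}\log|s_j|\leq\lambda_0
$$
for every compact $Q\subset U$. So (\ref{series}) converges on all of $U\times\{|t|<e^{-2\lambda_0}\}$.

After shrinking $\Delta$, choose $m$ and finitely many sections $s$ which define on every $X_t$ a birational map $\psi_t$ onto its image in $\mP^N$. For small $t$ the corresponding series define a meromorphic map $U\dashrightarrow\mP^N$, equal to $\psi_t\circ\phi_t$ near a fixed general point. By the identity principle its image lies in $\psi_t(X_t)$. We obtain a meromorphic map $U\dashrightarrow X_t$ of rank $n$.

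A meromorphic map of maximal rank to a variety of general type extends meromorphically across a proper analytic subset \cite[Theorem 2]{KO}. So $X_0$ dominates $X_t$ rationally for all small $t$. A fixed variety dominates only finitely many birational classes of varieties of general type \cite[Corollary 1.4]{HM}, and Lemma \ref{countable} applies.
\end{proof}

\subsection{Divisors of Iitaka dimension zero on surfaces}
Note that $D$ has Iitaka dimension zero exactly when all the regular functions on $Z\setminus D$ are constant.

\begin{thm}\label{surfaces}
Let $Z$ be a non-uniruled surface. If $\xi$ is supported on a divisor $D$ of Iitaka dimension zero, then $Z$ descends birationally to $\mC$.
\end{thm}
\begin{proof}
Let $v$ be a lifting with poles on $D$. We blow up points of $D$ and then replace $D$ by the polar divisor of $v$. So we may assume that $D$ is the polar divisor, has simple normal crossing support, and has Iitaka dimension zero. As $D$ is not big, the intersection form on its components is negative semidefinite. By Theorem \ref{descent} it is enough to show that the form is definite.

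Suppose that it is not. Then some connected component $G$ of $D_{\rm red}$ is the support of an effective divisor $P$ with $P\cdot C=0$ for all the components $C$ of $G$. In particular $P$ is nef and $P^2=0$. We will show that a multiple of $P$ moves, which is a contradiction.

\emph{Step 1: we may assume $K_Z\cdot P>0$.} Let $\pi\colon Z\to Z'$ be the minimal model. The divisor $K_Z-\pi^*K_{Z'}$ is effective and contains all the exceptional curves. So $K_Z\cdot P\geq0$, and in case of equality $P=\pi^*P'$ with $K_{Z'}\cdot P'=0$. Then $K_{Z'}^2=0$ by the Hodge index theorem. For small rational $\epsilon>0$ the pair $(Z',\epsilon P')$ is klt, and $K_{Z'}+\epsilon P'$ is nef, numerically nonzero and of square zero. It is semiample by log abundance for surfaces \cite{Ft}, so it defines a fibration over a curve. The divisor $P'$ is vertical and of square zero, so a multiple of it moves by Zariski's lemma.

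\emph{Step 2: a good model.} Start from $S=Z$. Suppose that $G$ is reducible and has a component $C$ with $(K_S+G)\cdot C\leq0$. Since $G$ is connected, $C^2<0$ and $(K_S+C)\cdot C<0$. So $C$ spans a negative extremal ray for the klt pair $(S,(1-\epsilon)C)$, and we contract it. The new surface is projective and klt, and with the image of $G$ it forms a log canonical pair. The divisor $P$ is the pullback of its image, so $K_S\cdot P$ does not change. We keep the notation $S,G,P$ and repeat. At the end
\begin{equation}\label{ample}
(K_S+G)\cdot C>0\quad\text{for every component $C$ of $G$}.
\end{equation}
If $G$ has become irreducible, this follows from $(K_S+G)\cdot P=K_S\cdot P>0$. The complement of $G$ has not changed.

The surface $S$ has quotient singularities \cite[Proposition 4.18]{KM}. We work near $G$ in smooth orbifold charts, which are \'etale over $S$ in codimension one. In a chart $G$ is reduced and log canonical, so it is given by $x=0$ or by $xy=0$ in suitable \'etale coordinates $x,y$.

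\emph{Step 3: the leading term of $v$.} In a chart let $u$ be the lifting of $\delta$ with $u(x)=u(y)=0$, and put $w=v-u$. Two choices of $u$ differ by a section of $T(-\log G)$. Hence the pole order $e_C\geq1$ of $w$ along $C$, as a rational section of $T(-\log G)$, is well defined. Put $E=\sum e_CC$. The local fields $w$ glue to a section $\bar w$ of the orbifold bundle $T(-\log G)(E)|_G$, which is nonzero on every component.

On the normalization of a component $C$ there is an exact sequence of orbifold bundles
$$
0\to\sO(E)|_C\to T(-\log G)(E)|_C\to\sO(E-K_S-G)|_C\to0,
$$
where along a branch $x=0$ the first map is given by $x\partial_x$. One of the two line bundles has a nonzero section, so $E\cdot C\geq0$ by (\ref{ample}). Since $E\cdot P=0$, it follows that $E\cdot C=0$ for every $C$. The quotient then has negative degree. So $\bar w|_C$ is a section of the subbundle, and it has no zeroes because this subbundle has degree zero.

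At a point with equation $xy=0$, the value of $\bar w$ would be a nonzero multiple of both $x\partial_x$ and $y\partial_y$, which is impossible. So $G=C$ is irreducible, and in every chart it is given by $x=0$. With $e=e_C$ we have
$$
\hat v:=x^{e-1}v=x^{e-1}u+\alpha\,\partial_x+\beta\,\partial_y,
$$
where $\alpha,\beta$ are regular and $\alpha$ has no zeroes on $C$.

\emph{Step 4: integration.} Let $\hat\sO$ be the $x$-adic completion of the ring of an affine chart. For $j\geq1$ we have $\hat v(x^jg)\equiv j\alpha x^{j-1}g$ modulo $x^j$. Hence $\hat v\colon x\hat\sO\to\hat\sO$ is bijective. So there is a unique $\tau\in x\hat\sO$ with $v(\tau)=1$, and $\tau$ is $x^e$ times a unit.

By uniqueness these formal functions agree on overlaps and are invariant under the local groups. The polar parts of $\tau^{-1},\dots,\tau^{-j}$ are therefore global sections of $\sO_S(jeC)/\sO_S$. They are linearly independent, since their pole orders are distinct. For $j>h^1(S,\sO_S)$ a nonzero combination of them lifts to $H^0(S,\sO_S(jeC))$. This is a nonconstant regular function on the complement of $G$, so a multiple of $P$ moves.
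\end{proof}

\subsection{Fibers of maximal Albanese dimension}
In this subsection $Z$ has maximal Albanese dimension, $v$ is a lifting with poles on $D$, and $U=Z\setminus D$ satisfies $H^0(U,\sO_U)=\mK$. After a finite base change $D$ and $v$ are defined over $\mC(B)$. So $v$ is a rational vector field on $X$, and $U$ gives open subsets $U_b$ of the general fibers.

\begin{prop}\label{albanese}
There is a complex abelian variety $A$ with $\Alb(Z)\cong A_\mK$.
\end{prop}
\begin{proof}
Let $W$ be the space of closed regular $1$-forms on $U$ over $\mK$. It injects into $H^1_{dR}(U/\mK)$ because $H^0(U,\sO_U)=\mK$, so it has finite dimension $r$. It contains $H^0(Z,\Omega^1_Z)$ and it is stable under the Lie derivative along $v$.

Make a base change so that a basis of $W$ is defined over $\mC(B)$. Take a small general disk $\Delta\subset B$, with $\delta=\partial/\partial t$, over which the family $U_t$ is topologically trivial. Solving a linear differential equation on $\Delta$, we find relative forms $\omega_1,\dots,\omega_r$ which are preserved by the local flow of $v$. On every $U_t$ they are closed and algebraic, and their span contains $H^0(X_t,\Omega^1_{X_t})$. The flow moves any compact cycle for a short time, so the group of periods $\Lambda\subset\mC^r$ of $\omega=(\omega_1,\dots,\omega_r)$ on $U_t$ does not depend on $t$. It is finitely generated. The Albanese map $a_t\colon X_t\to A_t$ satisfies $da_t=p_t\circ\omega$ for a linear map $p_t\colon\mC^r\to\Lie A_t$.

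Let $x_t$ be the integral curve through a general point of $X_0$; we shrink $\Delta$ so that it is defined. The integral $\int_{x_t}\omega$ maps the germ $(X_t,x_t)$ isomorphically onto a germ of submanifold of $\mC^r$ which does not depend on $t$. After reordering, this germ is a graph $z_j=\varphi_j(z_1,\dots,z_n)$, $j>n$. Let $M$ be the field generated over $\mC$ by all the partial derivatives of positive order of the $\varphi_j$.

On $X_t$ the fields $\partial_i=\partial/\partial z_i$ are dual to $\omega_1,\dots,\omega_n$, so they are rational, and $\partial_i\varphi_j=\omega_j(\partial_i)$. Hence $M$ embeds in $\mC(X_t)$ for every $t$. Write $M=\mC(Q)$ with $Q$ smooth and projective. We get dominant rational maps $\gamma_t\colon X_t\dashrightarrow Q$ to a fixed variety.

Consider the space of the $(c_i)\in M^n$ with $\sum c_i\partial_ig=0$ for all $g\in M$. It is stable under every $\partial_k$, because $M$ is. So its basis in reduced echelon form has constant entries. Let $\fh$ be the $\mC$-span of the corresponding vector fields. It spans $\ker d\gamma_t$ at a general point. For $w\in\fh$ we have $\partial_k(w\varphi_j)=w(\partial_k\varphi_j)=0$, so $\omega(w)$ is constant. In this way $\fh$ becomes a subspace of $\mC^r$, independent of $t$. The map $p_t$ is injective on $\fh$, because $da_t$ is generically injective.

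Let $F\subset U_t$ be a smooth irreducible open subset of a general fiber of $\gamma_t$. The variety $a_t(F)$ has constant tangent space $p_t(\fh)$, so it is dense in a translate of an abelian subvariety $A_t'$ with this Lie algebra. The periods of $\omega$ on $F$ form a subgroup $\Lambda'\subseteq\Lambda\cap\fh$, which $p_t$ maps onto a subgroup of finite index in the lattice of $A_t'$. Thus $A_t'$ is isogenous to $\fh/\Lambda'$, and there are only countably many choices for $\Lambda'$.

Next let $\eta$ be the pullback to $X_t$ of a holomorphic $1$-form on $A_t/A_t'$. Its coefficients $\eta(\partial_i)$ lie in $M$ and it vanishes on $\fh$. By linear algebra it is an $M$-linear combination of forms $dg$ with $g\in M$. So it is the pullback of a rational form on $Q$, and this form is holomorphic because $\eta$ is. It follows that $A_t'$ contains the identity component of the kernel of the surjection $A_t\to\Alb(Q)$. Hence $A_t/A_t'$ is isogenous to a quotient of $\Alb(Q)$.

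By Poincar\'e reducibility the $A_t$ fall into countably many isogeny classes, and so into countably many isomorphism classes. We conclude by Lemma \ref{countable}, applied to the family of Albanese varieties.
\end{proof}

Varieties of maximal Albanese dimension have good minimal models \cite{Fn}. So \cite[Theorem 1.1]{K2} gives the following. If $g\colon W\to S$ is a fibration over a base of any dimension, its general fiber $F$ has maximal Albanese dimension, and $L$ is a divisor on $S$ with $\kappa(L)\geq0$, then
\begin{equation}\label{kawamata}
\kappa(W,K_{W/S}+g^*L)\geq\kappa(F)+\max\{\kappa(L),\Var(g)\}.
\end{equation}
We need a standard consequence of this for foliations.

\begin{lem}\label{foliated}
Let $h\colon X\to Y$ be a surjective morphism with connected fibers whose general fiber $F$ has maximal Albanese dimension. Let $\sF\subseteq T_X$ be the induced foliation and $K_\sF=-c_1(\sF)$. Then $\kappa(X,K_\sF)\geq\kappa(F)+\Var(h)$.
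\end{lem}
\begin{proof}
By weak semistable reduction \cite[Theorem 0.3]{AK} there are a smooth projective alteration $Y_1\to Y$ and a normal projective modification $X_1$ of the main component of $X\times_YY_1$ such that $X_1\to Y_1$ is equidimensional with reduced fibers. This morphism is smooth in codimension one, so $K_{X_1/Y_1}$ is the canonical divisor of the induced foliation. By (\ref{kawamata}), applied to a resolution of $X_1$, its Iitaka dimension is at least $\kappa(F)+\Var(h)$.

Let $X_1\to X_2\xrightarrow{\pi}X$ be the Stein factorization. Pushing sections forward, we get the same bound for the foliation $\sF_2$ induced on $X_2$. The branch divisors of the finite map $\pi$ do not dominate $Y$, so they are $\sF$-invariant. At a general point of such a divisor, $\pi$ extracts a root of a coordinate which is constant on the leaves. Hence $K_{\sF_2}=\pi^*K_\sF$, and the lemma follows.
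\end{proof}

\begin{thm}\label{maxalb}
Let $Z$ have maximal Albanese dimension. If $\xi$ is supported on a divisor $D$ of Iitaka dimension zero, then $Z$ descends birationally to $\mC$.
\end{thm}
\begin{proof}
We make finite base changes freely; in particular we assume $g(B)\geq2$. We write $B^0$ for a sufficiently small dense open subset of $B$.

\emph{Step 1: a morphism constant on the integral curves.} By Proposition \ref{albanese} there is a morphism $a\colon X\to A$ such that $(a,f)\colon X\to A\times B$ is generically finite onto its image. For $\eta\in H^0(A,\Omega^1_A)$ the function $a^*\eta(v)$ is regular on $U$, so it comes from $B$. Hence $v$ projects to a vector field $\bar v$ on $A\times B^0$ which lifts $\delta$ and commutes with the translations of $A$.

Let $T\subseteq A\times B^0$ be a nonempty irreducible closed $\bar v$-invariant subvariety of least dimension. It dominates $B^0$. For $c\in A$ the set $T\cap(T+c)$ is invariant, so it is empty or equal to $T$. Therefore the fibers of $T\to B^0$ are cosets of the stabilizer of $T$ in $A$. Let $A'$ be the identity component of this stabilizer. After a base change a component of $T$ contains a section. Translating $a$ by this section, we may assume $T=A'\times B^0$. By minimality:
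\begin{itemize}
\item[$(*)$] the sets $(A'+c)\times B^0$ are invariant, and they have no nonempty proper Zariski closed invariant subset.
\end{itemize}
Let $h\colon X\to Y\subseteq A/A'$ be the induced morphism onto its image, and let $V\subseteq A$ be the preimage of $Y$. By $(*)$ we have $dh(v)=0$, and the image of $(a,f)$ is $V\times B$.

\emph{Step 2: the foliation $\sF$ induced by $h$ has $\kappa(X,K_\sF)\leq1$.} The differential of $(a,f)$ gives a map
$$
\sF\to(\Lie A'\otimes\sO_X)\oplus f^*T_B
$$
which is generically an isomorphism. So $K_\sF\sim f^*K_B+J$, where $J$ is the divisor of its determinant. We claim that $v$ has a pole along every horizontal component $\Gamma$ of $J$.

Suppose not. Near a general point of $\Gamma$ the flow of $v$ preserves $\sF$ and covers the flow of $\bar v$, so it preserves $J$. Thus $\Gamma$ is $v$-invariant. Its image is a proper invariant subvariety of $V\times B$, so $h(\Gamma)\neq Y$ by $(*)$. Choose a smooth birational model $Y'\to Y$ on which $\Gamma$ dominates a divisor $\Gamma'$, and put $V'=V\times_YY'$. By $(*)$ again, $\Gamma$ dominates the whole preimage of $\Gamma'$ in $V'\times B$.

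At a general point of this preimage take coordinates $(y_1,\dots,y_k,z)$, where the $y_i$ come from $Y'$ and $\Gamma'=\{y_1=0\}$. For some $e$, the functions $(y_1^{1/e},y_2,\dots,y_k,z)$ are coordinates at a general point of $\Gamma$. There $\sF$ is spanned by the fields $\partial/\partial z_i$, so the determinant does not vanish. This contradiction proves the claim.

It follows that $K_\sF|_Z$ is linearly equivalent to an effective divisor supported on $D$, so it has Iitaka dimension zero. By easy addition, $\kappa(X,K_\sF)\leq1$.

\emph{Step 3: the branch locus does not move.} Let $F$ be a connected component of a general fiber of $h$. It is generically finite over $A'\times B$, so it has maximal Albanese dimension and $\kappa(F)\geq1$. Apply Lemma \ref{foliated} to the Stein factorization of $h$. By Step 2 we get that $\kappa(F)=1$ and that the general $F$ are birational to one another.

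Now apply (\ref{kawamata}) to the Stein factorization of $F\to B$, with $L$ the canonical divisor of the base. The components of a general fiber of $F\to B$ have Kodaira dimension zero. By \cite[Theorem 1]{K1} they are birational to abelian varieties, and hence to \'etale covers of $A'$. So the normalization of $A'\times B$ in $\mC(F)$ has branch locus $A'\times S_F$ for a finite set $S_F\subset B$.

A fixed variety has only finitely many dominant rational maps to $B$, by the theorem of de Franchis. Up to translation it has only countably many rational maps to $A'$. Hence all the sets $S_F$ lie in one countable subset of $B$.

Finally let $X'$ be the normalization of $V\times B$ in $\mC(X)$. Its fiber over a general point of $Y$ is the disjoint union of the normalizations just considered. So a component of the branch locus of $X'\to V\times B$ which dominates $Y$ must be mapped to a point of $B$. Therefore $X'$ is \'etale over $V^0\times B^0$ for some dense open subset $V^0\subseteq V$. The general fibers of $f$ are then birational to finite \'etale covers of $V^0$. There are countably many such covers, and Lemma \ref{countable} applies.
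\end{proof}

\subsection{Main Result}
\begin{proof}[Proof of the Main Theorem]
We pass between $X_b$ and $Z$ by Remark \ref{generic} and Lemma \ref{countable}. Then (a) implies (b) by Theorem \ref{necessary}, and (b) implies (c) by (N2). Theorem \ref{descent} shows that (c) implies (a) for arbitrary fibers.

If (a) holds, a finite base change of $X$ is birational to a product $Y\times B$, which satisfies (d) with $\sD=0$. Conversely (d) implies (a) by Theorem \ref{invariant}.

Finally (c) implies (e) and (f). Under the stated assumptions on the fibers, (e) implies (a) by Theorem \ref{rigid}, and (f) implies (a) by Theorems \ref{surfaces} and \ref{maxalb}.
\end{proof}

\section{Examples and applications}\label{secex}
\subsection{Uniruled fibers}
The first example shows that, for arbitrary fibers, the hypothesis of Theorem \ref{descent} cannot be weakened to (e) or (f).

\begin{expl}
Let $E$ be an elliptic curve and let $F_2$ be the nonsplit extension of $\sO_E$ by $\sO_E$. Let $D\subset\mP(F_2)$ be the section with $D^2=0$. It has rigid class by \cite[Example 1.7]{DPS}. Its complement $U$ is Serre's surface, a $\mathbb G_a$-torsor over $E$.

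The direct image of $\sO_U$ on $E$ is the union of the Atiyah bundles $F_m=\operatorname{Sym}^{m-1}F_2$. We have $h^1(F_m)=1$ and the sequences $0\to F_m\to F_{m+1}\to\sO_E\to0$ do not split, so the maps $H^1(F_m)\to H^1(F_{m+1})$ are zero. Hence $H^1(U,\sO_U)=0$. Since $T_U$ is an extension of $\sO_U$ by $\sO_U$, also $H^1(U,T_U)=0$. So every infinitesimal deformation of $\mP(F_2)$ is supported on a multiple of $D$. Letting $E$ vary in moduli, we get a fibration which satisfies (e) and (f) but not (a).
\end{expl}

\begin{expl}
Take a non-isotrivial family of smooth intersections of two quadrics in $\mP^5$. The fibers are rational, so (a) holds. Their Picard group is generated by the hyperplane class, so every nonzero effective divisor moves. Since $\xi_b\neq0$ for general $b$, conditions (c), (e) and (f) fail. In particular the assertion $h^0(X_b,\sO_{X_b}(D_b))=1$ in \cite[Theorem 4.1]{RZ} requires a restriction on the fibers. By Theorem \ref{necessary}, it is enough that they are not uniruled.
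\end{expl}

\subsection{Multiples of the supporting divisor}
\begin{expl}
Let $C$ be a curve of genus $g\geq2$ and let $p\in C$ be a point which is not a Weierstrass point. Choose a cover $C\to\mP^1$ which is simply ramified at $p$ and unramified at the other points of the same fiber. Move the image of $p$ and keep the other branch points fixed. This gives an algebraic family of pointed curves $(X_b,p_b)$.

The lifting of $\partial/\partial t$ from $\mP^1\times B$ has a simple pole at $p_b$ and no other pole. So $\xi_b$ is the Schiffer variation at $p_b$, and it is nonzero because $H^0(X_b,T_{X_b}(p_b))=0$. The general fibers are not birational, although $h^0(X_b,\sO_{X_b}(mp_b))=1$ for all $m\leq g$. As $g$ is arbitrary, no number of multiples depending only on $n$ suffices in (f).
\end{expl}

\subsection{The variation}\label{subvar}
\begin{thm}\label{variation}
Let $f\colon X\to B$ be a fibration over a base of any dimension whose general fiber is not uniruled. For very general $b\in B$, the variation $\Var(f)$ is the rank of the composition
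$$
T_{B,b}\to H^1(X_b,T_{X_b})\to H^1(X_b,T_{X_b}(N_{X_b})).
$$
\end{thm}
\begin{proof}
By Remark \ref{generic} we have to compute the rank of the $\mK$-linear map
$$
\rho_Z\colon\Der_\mC(\mK)\to H^1(Z,T_Z(N_Z)).
$$
By Theorems \ref{necessary} and \ref{descent}, a derivation $\delta$ lies in the kernel if and only if $Z$ descends birationally to $\mK^\delta$. So the kernel is a birational invariant of $Z$. We may therefore assume that $Z=V_\mK$, where $V$ is smooth and projective over an algebraically closed field $\mK_0$ of transcendence degree $\Var(f)$.

The map $\rho_V$ is injective. Indeed a nonzero $\delta$ in its kernel would make $V$ descend birationally to $\mK_0^\delta$, which has smaller transcendence degree. Since $N_Z=(N_V)_\mK$, the map $\rho_Z$ is the composition of the surjection $\Der_\mC(\mK)\to\Der_\mC(\mK_0)\otimes_{\mK_0}\mK$ with $\rho_V\otimes\mK$. Its rank is $\dim_{\mK_0}\Der_\mC(\mK_0)=\Var(f)$.
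\end{proof}

\end{document}
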